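\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\F}{\mathbb F}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\title{Nearly block rate optimal mosaics of BIBDs\\ for all color rates up to $1/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mosaics of balanced incomplete block designs (BIBDs) yield semantically secure functions for the wiretap channel and for privacy amplification. A mosaic on $v$ points needs more than $v$ seeds. Wiese and Boche approached this bound at the color rates $1/2,1/3,1/4,\ldots$ and asked for a family which does so at a dense set of rates below $1/2$. We give such a family for the interval $[0,1/4]$. For all integers $\ell\geq3$ and $N\geq4\ell$, we construct an explicit mosaic of BIBDs with $2^\ell$ colors, with $2^N<v<2^{N+1}$ points and with fewer than $10\ell v$ seeds. Hence the optimal block rate 1 is approached at every color rate $\varrho\leq1/4$. For irrational $\varrho$, no construction whose number of points is a prime power can do better than $1+\varrho$. The question remains open for the rates between $1/4$ and $1/2$ other than $1/3$.
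\end{abstract}

\section{Introduction}

\subsection{Security functions and their seeds}

In modular schemes for the wiretap channel and for privacy amplification, secrecy is the task of a single function $f:\mc X\times\mc S\to\mc A$. Its first argument is a channel input or a shared random variable, its second argument is a public random \textit{seed}, and its value is the message or the key. Write $v,b,a$ for the cardinalities of $\mc X,\mc S,\mc A$. The \textit{color rate} and the \textit{block rate} of $f$ are\footnote{Logarithms are to base 2.}
\[
    \varrho=\frac{\log a}{\log v}\qquad\text{and}\qquad\frac{\log b}{\log v}.
\]
The first is dictated by what the eavesdropper observes. The second measures the cost of generating and transmitting the seed, so it should be small.

Wiese and Boche \cite{WB} proved that $f$ provides semantic security in both scenarios if every preimage $f^{-1}(\alpha)$ is the incidence relation of a balanced incomplete block design (BIBD), that is, if $f$ describes a \textit{mosaic of BIBDs}. They showed that the block rate of such a mosaic is at least $\max\{1,2\varrho\}$. Their explicit examples approach this bound at a dense set of color rates in $[1/2,1]$, but below $1/2$ only at the rates $1/t$ with integer $t$. In \cite[Section 2.6]{WB}, they ask for mosaics of BIBDs which are close to block rate optimality and have color rates dense between 0 and $1/2$.

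\subsection{Mosaics with small color rate}

We answer this question for the lower half of the interval. Theorem \ref{thm:main} gives explicit mosaics of BIBDs with
\[
    v<b<3v\log v
\]
for every message length $\log a\geq3$ and every input length $\lfloor\log v\rfloor\geq4\log a$. The seed is therefore longer than the input by at most $\log\log v+2$ bits, and the smallest limiting block rate equals 1 for every $\varrho\in[0,1/4]$.

The difficulty is arithmetic. A mosaic can have $b$ close to $v$ only if $a-1$ almost divides $v-1$. If $v$ is a prime power, this forces $\varrho$ to be of the form $1/t$, so a vector space cannot serve as the point set. We use $v=a^{t-1}h$, where $h\equiv1\pmod{a-1}$ and $h$ can be placed anywhere between $a$ and $a^2$, up to a factor of two. On a set with $ah$ elements we find a design which has too many blocks by a factor of about $a$. We recover this factor by taking $a$ copies of the set and letting them take turns, so that each copy uses the expensive design in only about one of every $a$ parallel classes.

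We do not obtain the full interval. The color rates in $(1/4,1/2)$ other than $1/3$ remain open.

\subsection{Related literature}

Mosaics are due to Gnilke, Greferath and Pav\v cevi\'c \cite{GGP}, who showed how to obtain them from resolvable designs. We follow this route. The bound $b\geq a(v-1)/(a-1)$ for mosaics of BIBDs appears in \cite{WB2}. Kr\v cadinac \cite{Krc} answered another question of Wiese and Boche by exhibiting small mosaics of non-resolvable BIBDs.

Resolvable BIBDs are equivalent to equidistant codes meeting the Plotkin bound (Semakov and Zinoviev \cite{SZ}) and to optimally universal hash functions (Stinson \cite{Stinson}). The closest earlier result is that of Semakov, Zinoviev and Zaitsev \cite{SZZ}, see also Woelfel \cite{Woelfel}. It gives the minimal number of parallel classes whenever $v$ and $a$ are powers of the same prime. As the color rate tends to an irrational $\varrho$, the block rate of the corresponding mosaics tends to $1+\varrho$. Bassalygo and Zinoviev \cite{BZ} derive further resolvable BIBDs from difference matrices. We know of no earlier family whose block rate tends to 1 while its color rate tends to a positive number not of the form $1/t$.

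Several ingredients of our proof are classical. These are the difference matrices given by field multiplication \cite{Drake}, their Kronecker products \cite{Shrikhande}, and the recursion of Lemma \ref{lem:lift}, which imitates the passage from one affine geometry to the next. The idea of letting parts of the point set play different roles in different groups of blocks goes back at least to Wallis \cite{Wallis}. The form of the number $h$ was suggested by the size of Denniston's maximal arcs \cite{Denniston}, which we do not otherwise use.

\subsection{Outline}

Section \ref{sect:mosaics} contains the definitions, the lower bounds and the main theorem. Its consequences for semantic security are recorded in Section \ref{sect:sec}. The mosaics are constructed in Section \ref{sect:proof}, and Section \ref{sect:explicit} shows that they are explicit.

\section{Mosaics of BIBDs}\label{sect:mosaics}

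\subsection{Definitions}

A $(v,k,\lambda)$ \textit{BIBD} with point set $\mc X$ and block index set $\mc S$ is a relation between these sets in which every $s\in\mc S$ is incident with $k$ points and any two distinct points are incident with $\lambda\geq1$ common elements of $\mc S$. Every point is then incident with the same number $r$ of block indices, and
\begin{equation}\label{eq:params}
    bk=vr,\qquad r(k-1)=\lambda(v-1).
\end{equation}
A function $f:\mc X\times\mc S\to\mc A$ is the \textit{functional form of a mosaic of $(v,k,\lambda)$ BIBDs} if for every \textit{color} $\alpha\in\mc A$, the relation $f(x,s)=\alpha$ is such a BIBD. In this case $v=ak$ and $b=ar$. We always assume $a\geq2$.

Following \cite[Section 2.4]{WB}, a family of mosaics is \textit{explicit} if points, block indices and colors can be numbered consecutively so that the following tasks take time polynomial in $\log v$ and $\log b$:
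\begin{enumerate}[label=(M\arabic*)]
    \item computing $f(x,s)$;
    \item given $s$ and $\alpha$, evaluating a bijection from $\{1,\ldots,k\}$ to $\{x:f(x,s)=\alpha\}$.
\end{enumerate}

\subsection{Block rate optimality}

We call $m=r-\lambda a$ the \textit{excess} of a mosaic of BIBDs. The next lemma is standard (cf.\ \cite{SZ,WB2}). It says that the excess is essentially the ratio $b/v$.

\begin{lem}\label{lem:lower}
    The excess $m$ of a mosaic of BIBDs is a positive integer, and
    \begin{equation}\label{eq:b}
        b=m\,\frac{a(v-1)}{a-1}>v.
    \end{equation}
    If $v=q^N$ and $a=q^\ell$ for a prime $q$, then
    \begin{equation}\label{eq:primepower}
        \frac{\log b}{\log v}\geq1+\varrho-\frac{\gcd(\ell,N)}{N}.
    \end{equation}
\end{lem}

\begin{proof}
    Multiplying the second equation of \eqref{eq:params} by $a$ gives $r(v-a)=\lambda a(v-1)$, that is, $r(a-1)=m(v-1)$. This implies $m>0$ and \eqref{eq:b}. It also shows that $r$ is a multiple of $(v-1)/\gcd(a-1,v-1)$. In the prime power case, this number is $(v-1)/(q^d-1)\geq v/q^d$ with $d=\gcd(\ell,N)$, and \eqref{eq:primepower} follows from $b=ar$.
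\end{proof}

The right-hand side of \eqref{eq:primepower} is at least $1+\varrho/2$ unless $\ell$ divides $N$. If $\ell/N$ tends to an irrational number $\varrho$, then it tends to $1+\varrho$.

\subsection{A family of nearly block rate optimal mosaics}

\begin{thm}\label{thm:main}
    Let $\ell\geq3$, $t\geq4$ and $0\leq\sigma<\ell$ be integers. Set
    \[
        a=2^\ell,\qquad n=2^\sigma,\qquad h=n(a-1)+a,
    \]
    and let $m$ be the power of two with $4(\ell+1)\leq m<8(\ell+1)$. There exists a mosaic of BIBDs with $a$ colors, $v=a^{t-1}h$ points and excess $m$. The family of these mosaics is explicit.
\end{thm}

The theorem is proved in Sections \ref{sect:proof} and \ref{sect:explicit}.

\begin{cor}\label{cor:dense}
    For all integers $\ell\geq3$ and $N\geq4\ell$, this family contains a mosaic with $2^\ell$ colors and
    \[
        2^N<v<2^{N+1},\qquad b<10\ell v<3v\log v.
    \]
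    For every $\varrho\in[0,1/4]$, it contains a sequence of mosaics whose color rates tend to $\varrho$ and whose block rates tend to 1. No sequence of mosaics of BIBDs has a smaller limiting block rate.
\end{cor}

\begin{proof}
    Write $N=t\ell+\sigma$ with $0\leq\sigma<\ell$. The bounds on $v$ follow from $na<h<2na$. Since $m$ is a multiple of 8, we have $m\leq8\ell$, so \eqref{eq:b} gives $b<\frac87\cdot8\ell v<10\ell v$. Moreover, $\log v>4\ell$. For the second claim, let $\ell\to\infty$ and take $N=\lceil\ell/\varrho\rceil$, or $N=\ell^2$ if $\varrho=0$. The last claim follows from \eqref{eq:b}.
\end{proof}

For example, take $\ell=127$ and $N=600$, so that $m=512$. Then $\log v\approx600$ and $\log b\approx609$. A mosaic of BIBDs with the same number of colors on exactly $2^{600}$ points has $b\geq2^{127}(2^{600}-1)$, so its seed has about 727 bits or more.

\paragraph{Discussion.}

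The members of our mosaics are resolvable. Thus the theorem also gives optimally universal hash functions, and equidistant codes meeting the Plotkin bound, whose size and length, respectively, are within a factor $8\log a$ of the lower bound $(v-1)/(a-1)$.

The complete answer to the question of \cite{WB} would be Corollary \ref{cor:dense} with $N\geq2\ell$ in place of $N\geq4\ell$. We have neither proved nor disproved this. Our point set has three factors of size $a$ besides the factor of size $h$, and the construction uses all of them. We also do not know whether the excess can be bounded by a constant. The factor $\ell$ enters only through the tiles of type (T1) in Section \ref{subsect:tiles}.

\section{Semantic security}\label{sect:sec}

The security bounds of \cite{WB} hold for all mosaics of BIBDs, and we state what they give for ours. In the wiretap scenario, the seed $S$ is uniform and independent of the message $A$. The channel input is drawn uniformly from $\{x:f(x,S)=A\}$, and the eavesdropper receives the output $Z$ of a channel with transition probabilities $w(z\vert x)$. Put
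\[
    \Delta=\sum_z\frac{\sum_xw(z\vert x)^2}{\sum_xw(z\vert x)},
\]
where $z$ ranges over the outputs which can occur. In privacy amplification, the eavesdropper observes $Z$, the seed is uniform and independent of $(X,Z)$, and the key is $A=f(X,S)$. Put $H_2=\min_z\bigl(-\log\sum_xP_{X\vert Z}(x\vert z)^2\bigr)$.

\begin{cor}\label{cor:sec}
    Let $f$ be the functional form of a mosaic from Theorem \ref{thm:main}. Then $\log b<\log v+\log\ell+4$. In the wiretap scenario, the mutual information satisfies
    \[
        \max_{P_A}I(A\wedge Z,S)\leq\log\left(1+\frac{a-1}{v-1}(\Delta-1)\right).
    \]
    In privacy amplification, the key is uniformly distributed, and the Kullback-Leibler divergence satisfies
    \[
        \max_{\alpha}D(P_{ZS\vert A=\alpha}\Vert P_ZP_S)\leq\log\left(1+\frac{a-1}{v-1}\bigl(v2^{-H_2}-1\bigr)\right).
    \]
\end{cor}

\begin{proof}
    The seed length comes from Corollary \ref{cor:dense}. The other claims are Theorem 3.2, Lemma 3.5 and Theorem 3.7 of \cite{WB}. There, the two bounds are stated with the coefficient $(r-\lambda)/(kr)$, which equals $(a-1)/(v-1)$ by \eqref{eq:params}.
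\end{proof}

\paragraph{Interpretation.}

The bounds depend on the mosaic only through $v$ and $a$, so the short seed costs nothing in security. Below rate $1/4$, one can choose the message length first and then match the input length to within one bit.

\section{Construction of the mosaics}\label{sect:proof}

\subsection{Equidistant systems}

Let $G=\F_a$ and $G^*=G\setminus\{0\}$. For $\alpha,\beta\in G$, define
\[
    \omega(\alpha,\beta)=a\ind{\alpha=\beta}-1.
\]
Let $\mc X$ have $v>a$ elements. We call a list of maps $c_1,\ldots,c_r:\mc X\to G$ an \textit{equidistant system of excess} $m>0$ if
\begin{equation}\label{eq:system}
    \sum_{j=1}^r\omega\bigl(c_j(\xi),c_j(\xi')\bigr)=m\bigl(v\ind{\xi=\xi'}-1\bigr)\qquad\text{for all }\xi,\xi'\in\mc X.
\end{equation}
For $\xi=\xi'$, this says $r(a-1)=m(v-1)$. For $\xi\neq\xi'$, it says that exactly $\lambda=(r-m)/a$ of the maps agree on $\xi$ and $\xi'$. The first lemma is the passage from equidistant codes to mosaics given by \cite{SZ} and \cite{GGP}.

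\begin{lem}\label{lem:mosaic}
    If $c_1,\ldots,c_r$ is an equidistant system of excess $m$, then
    \[
        f(\xi;j,\beta)=c_j(\xi)+\beta\qquad(1\leq j\leq r,\ \beta\in G)
    \]
    is the functional form of a mosaic of BIBDs with $a$ colors and excess $m$.
\end{lem}

\begin{proof}
    Summing \eqref{eq:system} over $\xi$ and $\xi'$ gives
    \[
        \sum_j\Bigl(a\sum_{\alpha\in G}\lvert c_j^{-1}(\alpha)\rvert^2-v^2\Bigr)=0.
    \]
    By Cauchy-Schwarz, every bracket is nonnegative and vanishes only if all preimages have $k=v/a$ elements. So all blocks have size $k\geq2$. Fix $\alpha$ and $\xi\neq\xi'$. For each of the $\lambda$ indices $j$ with $c_j(\xi)=c_j(\xi')$, exactly one $\beta$ gives both points the color $\alpha$, and for the other indices none does. Every point has color $\alpha$ for $r$ seeds, and $r-\lambda a=m$.
\end{proof}

\begin{lem}\label{lem:lift}
    If $c_1,\ldots,c_r$ is an equidistant system of excess $m$ on $\mc X$, then the following maps of $(\xi,u)$ form one on $\mc X\times G$: the maps $c_j(\xi)$, the maps $u+\tau c_j(\xi)$ with $\tau\in G^*$, and $m$ copies of the map $u$.
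\end{lem}

\begin{proof}
    Consider the $r(a-1)+m=mv$ maps of the second and third kind. Let $\xi\neq\xi'$. The list of all $\tau(c_j(\xi)-c_j(\xi'))$, extended by $m$ zeros, contains every nonzero value $r-\lambda$ times, and it contains zero $\lambda(a-1)+m=r-\lambda$ times. Hence these maps contribute 0 to the sum in \eqref{eq:system} for the points $(\xi,u)$ and $(\xi',u')$. If $\xi=\xi'$, they contribute $mv\,\omega(u,u')$. Adding the contribution $m(v\ind{\xi=\xi'}-1)$ of the first kind gives $m(va\ind{(\xi,u)=(\xi',u')}-1)$.
\end{proof}

It therefore suffices to construct an equidistant system of excess $m$ on $v=a^3h$ points. We use the notation of Theorem \ref{thm:main} and note that
\[
    a\geq8,\qquad n\leq a/2,\qquad m\geq16,\qquad h-1=(n+1)(a-1),\qquad h<2na.
\]

\subsection{Orthogonal functions}

Two functions $\varphi,\varphi':B\to G$ on a finite set are \textit{orthogonal} if $\varphi-\varphi'$ takes every value equally often. In this case,
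\begin{equation}\label{eq:orth}
    \sum_{\zeta\in B}\omega\bigl(\alpha+\varphi(\zeta),\beta+\varphi'(\zeta)\bigr)=0\qquad\text{for all }\alpha,\beta\in G.
\end{equation}

For a power of two $Q\geq a$, we identify $\F_Q$ with $\{0,\ldots,Q-1\}$ by reading the coordinates in a polynomial basis as binary digits. In particular, elements of $G$ can be used as integers and compared. Let $\pi_Q:\F_Q\to G$ be the $\F_2$-linear map which keeps the $\ell$ lowest digits. The $Q$ functions
\[
    \varphi^Q_\mu(z)=\pi_Q(\mu z)\qquad(\mu\in\F_Q)
\]
on $\F_Q$ are pairwise orthogonal, since $\pi_Q$ is onto and multiplication by $\mu-\mu'\neq0$ is bijective.

\subsection{Points, slots and tiles}\label{subsect:tiles}

Let
\[
    H=\{(0,0)\}\cup\bigl(\{1,\ldots,n+1\}\times G^*\bigr),
\]
a set with $h$ elements. For $0\leq g\leq n+1$, the elements $(g,\tau)$ of $H$ with first entry $g$ form the \textit{petal} $g$. The point set is
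\[
    \mc X=\{(i,y,x,u):i\in G,\ y\in H,\ x\in G,\ u\in G\}.
\]
The points with a given $i$ form a \textit{layer}, and the $a$ points with a given $(i,y,x)$ form a \textit{row}. A layer has $ah<2na^2$ rows. Fewer than $a^2$ of them belong to any one petal.

The system contains $m$ copies of the map $(i,y,x,u)\mapsto i$. All its other maps are arranged in \textit{slots}. A slot $j$ consists of maps $c_{j,\zeta}$, where $\zeta$ runs through an index set $B$, and it comes with a supply of pairwise orthogonal functions on $B$, called \textit{labels}. There are two kinds of slots.
\begin{itemize}
    \item There are $K_1=a^2/2+a/n-1$ \textit{long slots}. Here $B=\F_{mna}$, and the labels are the $mna$ functions $\varphi^{mna}_\mu$.
    \item There are $K_2=(n+2)a^2/2+n+1$ \textit{short slots}. Here $B=\F_{ma/2}\times\F_2$, which has $ma$ elements, and the labels are the $ma/2$ functions $(z,\varepsilon)\mapsto\varphi^{ma/2}_\mu(z)$.
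\end{itemize}
Number the slots of each kind starting from 0, and put $d_1=a/2$ and $d_2=(n+2)a/2$. The \textit{position} of slot $j$ for layer $i$ is
\[
    p=(j-id_1)\bmod K_1\quad\text{if $j$ is long},\qquad p=(j-id_2)\bmod K_2\quad\text{if $j$ is short}.
\]
Since $ad_1\leq K_1$ and $ad_2\leq K_2$, the positions of one slot for two different layers have cyclic distance at least $d_1$ or $d_2$, respectively.

In each slot, each row is either \textit{active} or \textit{passive}. In a long slot, all rows of a layer are active if $p<a$ or $p\geq a^2/2$, and all are passive otherwise. For the short slots, list the two-element subsets of $\{0,\ldots,n+1\}$ lexicographically as $E_0,\ldots,E_{C-1}$, where
\[
    C=\frac{(n+2)(n+1)}2\leq d_2\leq a^2.
\]
A row in petal $g$ is active if $p<C$ and $g\in E_p$. Thus every row is active in exactly $n+1$ short slots, and in a short slot at most one layer has active rows.

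A \textit{tile} is a set of slots together with a set of rows which are passive in all of them. Each layer has the following tiles.
\begin{enumerate}[label=(T\arabic*)]
    \item For each $\nu$ with $\ell\leq\nu\leq2\ell-2$: the long slots with $2^\nu\leq p<2^{\nu+1}$, and all rows of the layer.
    \item The short slots with $p\geq a^2+n+1$, and all rows of the layer.
    \item For each petal: the short slots with $p<a^2+n+1$ in which its rows are passive, and the rows of the layer in this petal.
\end{enumerate}
The tiles containing a given row partition the slots in which it is passive. The number $Q$ of slots in a tile is $2^\nu$, $na^2/2$ and $a^2$, respectively, so it is a power of two and at least $a$.

In each tile, number the slots $0,\ldots,Q-1$ by increasing position. Number the rows lexicographically starting from 0, and write the number of a row as $\mu_1Q+\mu_0$ with $0\leq\mu_0<Q$. The rows of the tile with the same $\mu_1$ form a \textit{team}. The three types of tiles have at most $2na^2/2^\nu$, at most 4, and exactly one team, respectively.

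\begin{lem}\label{lem:labels}
    In every slot, one can give one label to each team whose tile contains the slot, and reserve further labels for each layer with active rows, $h$ in a long slot and $a$ in a short slot, so that no label is given out twice.
\end{lem}

\begin{proof}
    We give out distinct keys and check that there are at least as many labels as possible keys.

    Consider a long slot. A team in a tile of type (T1) receives the key
    \[
        \bigl(\nu,\ \lfloor(p-2^\nu)/d_1\rfloor,\ \mu_1\bigr).
    \]
    The first two entries determine the layer, because the positions for different layers differ by at least $d_1$. The number of possible keys for each of the $\ell-1$ values of $\nu$ is $(2^{\nu+1}/a)(2na^2/2^\nu)=4na$. For a layer with active rows, the number $p'=(p-a^2/2)\bmod K_1$ is smaller than $a+a/n-1<2a$. The layer is determined by $\lfloor p'/d_1\rfloor\in\{0,1,2,3\}$, and it receives the keys $(\lfloor p'/d_1\rfloor,y)$ with $y\in H$. There are $4h<8na$ possible keys of this form. The total is at most $4(\ell+1)na\leq mna$.

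    Consider a short slot. A team of type (T2) receives the key $(i,\mu_1)$, for which there are $4a$ possibilities. A team of type (T3) receives the key $(\lfloor p/d_2\rfloor,g)$, where $g$ is its petal. The first entry again determines the layer. The number of possibilities is at most
    \[
        \left(\frac{a^2+n}{d_2}+1\right)(n+2)=2a+\frac{2n}a+n+2\leq\frac{5a}2+3\leq3a.
    \]
    Another $a$ keys go to the layer with active rows, if there is one. The total is at most $8a\leq ma/2$.
\end{proof}

\subsection{The maps}

Let $\Tr:G\to\F_2$ be the trace, let $G_0$ be its kernel, and fix $e\in G$ with $\Tr(e)=1$. For $\delta\in G^*$, the map
\[
    P_\delta(x)=(x/\delta)^2+x/\delta
\]
is $\F_2$-linear with kernel $\{0,\delta\}$ and image $G_0$.

We now define the \textit{color} $c_{j,\zeta}(i,y,x,u)$ of a point, where $y=(g,\tau)$. If its row is passive in slot $j$, the rule is as follows.
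\begin{enumerate}[label=(P)]
    \item Let $j$ be slot number $w$ of the tile which contains $j$ and the row, and let $\Lambda$ be the label of the row's team in slot $j$. With $Q$ and $\mu_0$ as above, the color is
    \[
        u+\varphi^Q_{\mu_0}(w)+\Lambda(\zeta).
    \]
\end{enumerate}
If the row is active, the color does not depend on $u$, and it is formed with the labels reserved for layer $i$.
\begin{enumerate}[label=(A\arabic*)]
    \item Let $j$ be long. If $0<p<a$, regard $p$ as an element $\delta\in G^*$, and call $(g,\tau)$ and $(g,\tau+\delta)$ \textit{partners} whenever $g\geq1$ and $\tau\neq\delta$. For the other active positions, there are no partners. Two partners share one label $\Lambda$. The colors are
    \[
        P_\delta(x)+\Lambda(\zeta)\qquad\text{and}\qquad P_\delta(x)+e+\Lambda(\zeta)
    \]
    for the partner with the smaller and the larger second entry, respectively. Every $y$ without a partner has a label $\Lambda$ of its own, and the color is $x+\Lambda(\zeta)$.
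    \item Let $j$ be short with $0\in E_p$. All active rows share one label $\Lambda$, and the color is $\tau+\Lambda(\zeta)$.
    \item Let $j$ be short with $E_p=\{g_1,g_2\}$, where $1\leq g_1<g_2$. The elements $(g_1,\tau)$ and $(g_2,\tau)$ share a label $\Lambda_\tau$, and different $\tau\in G^*$ have different labels. For $\zeta=(z,\varepsilon)$, put
    \[
        \tilde\Lambda_\tau(\zeta)=\Lambda_\tau(\zeta)+\bigl(\Tr(\Lambda_\tau(\zeta))+\varepsilon\bigr)e.
    \]
    The color is $P_\tau(x)+\tilde\Lambda_\tau(\zeta)$ in petal $g_1$ and $P_\tau(x)+e+\tilde\Lambda_\tau(\zeta)$ in petal $g_2$.
\end{enumerate}

\begin{lem}\label{lem:tilde}
    The functions $\tilde\Lambda_\tau$ of rule (A3) have the following properties.
    \begin{enumerate}
        \item $\Tr(\tilde\Lambda_\tau(z,\varepsilon))=\varepsilon$.
        \item $\tilde\Lambda_\tau$ is orthogonal to every label other than $\Lambda_\tau$.
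        \item If $\tau\neq\tau'$, then $\tilde\Lambda_\tau-\tilde\Lambda_{\tau'}$ is uniformly distributed on $G_0$.
    \end{enumerate}
\end{lem}

\begin{proof}
    The first claim follows from $\Tr(e)=1$. Labels do not depend on $\varepsilon$. So for fixed $z$, the two values of $\tilde\Lambda_\tau$ are $\Lambda_\tau$ and $\Lambda_\tau+e$, and both of these functions are orthogonal to every other label. This gives the second claim. Finally, $\tilde\Lambda_\tau-\tilde\Lambda_{\tau'}$ is the image of the uniformly distributed function $\Lambda_\tau-\Lambda_{\tau'}$ under the linear projection $\alpha\mapsto\alpha+\Tr(\alpha)e$ onto $G_0$.
\end{proof}

\subsection{Proof of the equidistance}

Fix points $\xi=(i,y,x,u)$ and $\xi'=(i',y',x',u')$, and let $R$ and $R'$ be their rows. The \textit{contribution} of slot $j$ is
\[
    \sum_{\zeta\in B}\omega\bigl(c_{j,\zeta}(\xi),c_{j,\zeta}(\xi')\bigr).
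\]
By \eqref{eq:orth} and the second part of Lemma \ref{lem:tilde}, we have the following rule.
\begin{enumerate}[label=($*$)]
    \item A slot in which $R$ and $R'$ have different labels contributes 0, unless both rows are colored according to (A3).
\end{enumerate}
In particular, slots in which exactly one of the two rows is active contribute 0. The next two lemmas treat the other slots.

\begin{lem}\label{lem:passive}
    The slots in which both rows are passive contribute in total
    \[
        ma^2h\,\ind{R=R'}\,\omega(u,u').
    \]
\end{lem}

\begin{proof}
    Let $R\neq R'$. By ($*$) and Lemma \ref{lem:labels}, we only need to consider tiles in which $R$ and $R'$ belong to the same team. In every slot of such a tile, the label cancels. The two rows have different numbers $\mu_0,\mu_0'$, so the slots of the tile together contribute
    \[
        \lvert B\rvert\sum_{w\in\F_Q}\omega\bigl(u+\varphi^Q_{\mu_0}(w),u'+\varphi^Q_{\mu_0'}(w)\bigr)=0.
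    \]
    Let $R=R'$. Then every map in a passive slot contributes $\omega(u,u')$. The row is passive in $a^2/2-a$ long slots and in $(n+2)a^2/2$ short slots, so the number of these maps is
    \[
        mna\left(\frac{a^2}2-a\right)+ma\,\frac{(n+2)a^2}2=ma^2(na-n+a)=ma^2h.\qedhere
    \]
\end{proof}

\begin{lem}\label{lem:active}
    The slots in which both rows are active contribute in total
    \[
        ma\,\ind{i=i'}\bigl(ah\ind{R=R'}-1\bigr).
    \]
\end{lem}

\begin{proof}
    If $i\neq i'$, then only long slots can occur, the labels differ, and ($*$) applies. So let $i=i'$, and write the total as $ma\gamma$. To compute $\gamma$, we average $\omega$ over each slot and add the averages, with weight $n$ for long slots and weight 1 for short slots. We must show that $\gamma=-1$ if $y\neq y'$, and that $\gamma=ah\ind{x=x'}-1$ if $y=y'$.

    \textit{Case 1: $y$ and $y'$ lie in different petals.} Long slots contribute 0 by ($*$). There is exactly one short slot in which both rows are active. If it follows (A2), then the colors differ by the nonzero second entry of $y$ or $y'$. If it follows (A3), then the colors have different traces by Lemma \ref{lem:tilde}. In both cases, $\gamma=-1$.

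    \textit{Case 2: $y=(g,\tau)$ and $y'=(g,\tau')$ with $\tau\neq\tau'$.} Then $g\geq1$. The elements $y,y'$ are partners in exactly one long slot, the one with $\delta=\tau+\tau'$. There the colors have different traces, so the average is $-1$. The other long slots contribute 0 by ($*$). Petal $g$ is active in $n$ slots following (A3). In each of them, the difference of the two colors is uniformly distributed on $G_0$ by Lemma \ref{lem:tilde}, so the average is $a\cdot(2/a)-1=1$. In the one slot following (A2), the average is $-1$. Hence $\gamma=-n+n-1=-1$.

    \textit{Case 3: $y=y'=(0,0)$.} Put $\Omega=\omega(x,x')$. Each of the $a+a/n-1$ active long slots has average $\Omega$, and each of the $n+1$ active short slots has average $a-1$. Hence
    \[
        \gamma=(na+a-n)\Omega+(n+1)(a-1)=h\Omega+h-1=ah\ind{x=x'}-1.
    \]

    \textit{Case 4: $y=y'=(g,\tau)$ with $g\geq1$.} Put
    \[
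        \Omega_\delta=\omega\bigl(P_\delta(x),P_\delta(x')\bigr)=\Omega+a\ind{x+x'=\delta}.
    \]
    Since $a\ind{x\neq x'}=a-1-\Omega$, we have
    \[
        \sum_{\delta\in G^*}\Omega_\delta=(a-2)\Omega+a-1.
    \]
    The long slot with position $\delta\in G^*\setminus\{\tau\}$ has average $\Omega_\delta$. In the remaining $1+a/n$ active long slots, $y$ has no partner and the average is $\Omega$. The $n$ slots following (A3) have average $\Omega_\tau$, which supplies the missing term of the sum over $\delta$ with the right weight. The slot following (A2) has average $a-1$. Hence
    \[
        \gamma=n\sum_{\delta\in G^*}\Omega_\delta+(n+a)\Omega+a-1=\bigl(n(a-1)+a\bigr)\Omega+(n+1)(a-1),
    \]
    which is the value found in Case 3.
\end{proof}

It remains to add the term $m\,\omega(i,i')$, which comes from the $m$ copies of the map $(i,y,x,u)\mapsto i$. If $i\neq i'$, then the sum over all maps is $-m$. If $i=i'$, then by Lemmas \ref{lem:passive} and \ref{lem:active} it is
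\[
    m(a-1)-ma+ma^2h\,\ind{R=R'}\bigl(1+\omega(u,u')\bigr)=m\bigl(a^3h\ind{\xi=\xi'}-1\bigr).
\]
This is \eqref{eq:system} with $v=a^3h$. Applying Lemma \ref{lem:lift} $t-4$ times and then Lemma \ref{lem:mosaic} proves the existence part of Theorem \ref{thm:main}.

\section{Explicitness}\label{sect:explicit}

Below, ``efficient'' means in time polynomial in $\log v$, given $\ell,t,\sigma$. All fields we use have characteristic 2 and degree $O(\log v)$. Polynomial bases for them can be found efficiently and deterministically \cite{Shoup}, and some element of the basis of $G$ has trace 1 and can serve as $e$. The sets of points, of maps and of possible keys are built from integer intervals of known lengths by products and disjoint unions of $O(\log v)$ terms. So they can be numbered consecutively and efficiently. We give a key with number $\mu$ the label with index $\mu$. Where several elements of $H$ share a label, they use the reserved key of the smallest one in (A1), the first reserved key in (A2), and the reserved key number $\tau$ in (A3).

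Since $f(\xi;j,\beta)=c_j(\xi)+\beta$, it suffices to evaluate each map of the equidistant system and to enumerate its preimages.

\subsection{Property (M1)}

Let $t=4$. Given a point and a slot, we compute the position $p$. If the slot is short and $p<C$, we find $E_p$ by binary search. This decides whether the row is active and determines its tile, team and key. The number $w$ of the slot within a tile of type (T1) or (T2) is $p$ minus the first position of the tile. In a tile of type (T3) for petal $g$, it is $p$ minus the number of $p'<\min\{p,C\}$ with $g\in E_{p'}$. The position of $\{g,g'\}$ in the lexicographic list increases with $g'$, so this number is also found by binary search. The color then takes a bounded number of field operations and trace evaluations.

For $t>4$, each map of Lemma \ref{lem:lift} requires at most one evaluation of a map of the preceding system, and there are $t-4<\log v$ such steps.

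\subsection{Property (M2)}

Let $t=4$, so that $k=a^2h$, and fix a map and a color $\alpha$. For the map $(i,y,x,u)\mapsto i$, the preimage is a layer. For a map $c_{j,\zeta}$, we associate a point of color $\alpha$ with every $(i,y,\kappa)\in G\times H\times G$ as follows.
\begin{enumerate}
    \item If the rows $(i,y,x)$ are passive, take $x=\kappa$ and solve (P) for $u$.
    \item If they follow (A1) and $y$ has no partner, solve $x+\Lambda(\zeta)=\alpha$ for $x$ and take $u=\kappa$.
    \item If they follow (A1) with a partner, or (A3), then $y$ shares its label with exactly one other $y^*$. The colors of $y$ and $y^*$ fill the two cosets of $G_0$. So exactly one $\hat y\in\{y,y^*\}$ has rows of color $\alpha$ in layer $i$, and it has two, say with $x_0<x_1$. These are found by linear algebra over $\F_2$. Take $(i,\hat y,x_0,\kappa)$ if $y$ is the smaller of $y,y^*$, and $(i,\hat y,x_1,\kappa)$ otherwise.
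    \item If they follow (A2), then the second entries of the active elements of $H$ run through $G$ exactly once. Let $\hat y$ be the one with second entry $\alpha+\Lambda(\zeta)$. For $y=(g,\tau)$, take $(i,\hat y,\tau,\kappa)$.
\end{enumerate}
This assignment is efficient and injective. Since the preimage has $k$ elements, it is a bijection.

For $t>4$, consider the maps of Lemma \ref{lem:lift}. The preimage of $\alpha$ under $c_j(\xi)$ is $c_j^{-1}(\alpha)\times G$, which is enumerated recursively. For the other maps, choose $\xi$ freely and solve for $u$. This completes the proof of Theorem \ref{thm:main}.

\end{document}
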